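\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\cost}{\mathit{cost}}

\title{Almost 2-SAT by Reversing Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Almost 2-SAT problem asks whether a 2-CNF formula with $m$ clauses
can be made satisfiable by deleting at most $k$ of them. Razgon and
O'Sullivan proved it fixed-parameter tractable, with runtime
$O(15^k k m^3)$. We give a short, self-contained proof with runtime
$O(3^k m)$. If the formula is unsatisfiable, the algorithm finds three
paths in its implication graph, guesses one of them, reverses it, and
decreases $k$ by one. Correctness follows from a telescoping sum.
\end{abstract}

\section{Introduction}
Suppose that a 2-CNF formula has $m$ clauses and that we may delete $k$
of them. Can the remaining clauses be satisfied? This is the
\emph{Almost 2-SAT} problem, also called 2-CNF deletion. Mahajan and
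Raman \cite{MR} asked whether it is fixed-parameter tractable with
respect to $k$. Razgon and O'Sullivan \cite{RO} showed that it is, by an
$O(15^k k m^3)$ algorithm that allows repeated clauses and outputs the
clauses to be deleted. We give an elementary proof of their theorem,
with the runtime improved to $O(3^k m)$. The only results we use
without proof are that breadth-first search and the computation of
strongly connected components take linear time.

\subsection{Overview of the algorithm}
The algorithm deletes no clauses and fixes no variables during its
search. Instead it \emph{reverses} implications, replacing $u \to v$ by
$v \to u$.

Fix an assignment and walk along a chain of implications from a literal
$a$ to a literal $b$. A step from true to false is a falsified clause.
A step from false to true becomes a falsified clause when the chain is
reversed. The two kinds of steps alternate. So reversing the chain
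changes the number of falsified clauses by at most one, and it lowers
this number exactly when $a$ is true and $b$ is false.

Every unsatisfiable formula contains three chains
\[
  x \to \dots \to \neg x, \qquad
  \neg x \to \dots \to y, \qquad
  y \to \dots \to \neg y .
\]
Under any assignment, one of them leads from true to false. We
therefore try all three reversals, each with budget $k-1$. The one
point that needs care is that no chain may use a clause twice.

\subsection{Related Work}
The proof in \cite{RO} combines iterative compression, a version of
Menger's theorem, and an exchange argument for ``neutral'' literals.
The factor $15^k$ was later reduced to $9^k$ \cite{RRS}, to $4^k$
\cite{CPPW}, and to $2.3146^k$ \cite{LNRRS}. Our algorithm does not
improve on the last bound. Linear dependence on $m$ was obtained by
Iwata, Oka and Yoshida \cite{IOY}, in time $O(4^k m)$, and by Ramanujan
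and Saurabh \cite{RS}, in time $O(4^k k^4 m)$. As far as we know,
$O(3^k m)$ is the best bound that is linear in $m$.

The simplest earlier proofs known to us are the following two. The
textbook proof \cite{Book}, based on \cite{LNRRS}, reduces the problem
through its variable-deletion version to Vertex Cover above the linear
programming bound. It then branches with the help of the
half-integrality and persistency theorems of Nemhauser and Trotter. The
proof contained in the work of Kratsch and Wahlstr\"om \cite{KW} applies
iterative compression, reduces the compression step to Digraph Pair
Cut, and solves that problem using closest minimum cuts. Both proofs
solve a relaxation optimally, show that part of its solution can be
kept, and measure progress against its value. The present proof needs
none of these steps and no intermediate problem. Its measure of
progress is $k$ itself.

Our ingredients have precedents. Reversing a path is the augmentation
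step of Ford and Fulkerson. For 2-CNF formulas, the identity in Lemma
\ref{reversal} underlies the computation of the roof dual by flows
\cite{BH} and the inference rules for Max-SAT that rewrite a chain
between two unit clauses \cite{LHG,LMP}. Chechik et al.\ \cite{CHILP}
find small local cuts in digraphs by branching over a few paths and
reversing one of them. The satisfiability test is that of Aspvall,
Plass and Tarjan \cite{APT}. Our three chains are a variant of the
bicycles of Chv\'atal and Reed \cite{CR}, and their shape occurs in the
classification of minimally unsatisfiable 2-CNF formulas \cite{AK}. The
splitting in Lemma \ref{split} is the decomposition of a ``nearly
regular'' path in \cite{KC}. What we have not found in earlier work is
the combination of these ideas into the exact recurrence of Theorem
\ref{branching}, and the resulting algorithm.

\subsection{Structure of the Paper}
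Section 2 fixes the notation. Section 3 proves three lemmas and the
recurrence. Section 4 turns the recurrence into an algorithm. Section 5
states the main theorem and a by-product for graph bipartization.

\section{Terminology}

\subsection{2-CNF Formulas}
A \emph{2-CNF formula} $F$ is a list of $m$ clauses $(a \vee b)$, where
$a$ and $b$ are literals whose order is immaterial. A unit clause is
written $(a \vee a)$.\footnote{Empty clauses, if allowed, belong to
every solution. They can be deleted in advance and charged to $k$.}
Repetitions are allowed, and entries in different positions of the list
count as different clauses. We consider only variables that occur in
$F$, so there are at most $2m$ of them.

An \emph{assignment} $P$ gives each literal $a$ a value
$P(a) \in \{0,1\}$, with $P(\neg a)=1-P(a)$. It \emph{falsifies}
$(a \vee b)$ if $P(a)=P(b)=0$. We write $\cost(F,P)$ for the number of
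clauses of $F$ that $P$ falsifies.

\subsection{Walks and paths}
The nodes of the \emph{implication graph} of $F$ are the literals. Each
clause $(\neg u \vee v)$ contributes two arcs, $u \to v$ and
$\neg v \to \neg u$, both \emph{labelled} by that clause.

\begin{definition}
A \emph{walk} of $F$ from $l_0$ to $l_q$ is a directed walk
$l_0 \to l_1 \to \dots \to l_q$ in the implication graph, where
$q \geq 0$. It is a \emph{path} if no clause labels two of its steps.
\end{definition}

\begin{definition}
For a path $p=(l_0 \to \dots \to l_q)$ of $F$, the formula $F^p$ is
obtained from $F$ by replacing, for $i=1,\dots,q$, the clause
$(\neg l_{i-1} \vee l_i)$ that labels the $i$-th step by
$(l_{i-1} \vee \neg l_i)$. We call this operation \emph{reversing} $p$.
\end{definition}

The formulas $F$ and $F^p$ have the same variables and the same number
of clauses. For example, let $F$ be the unsatisfiable formula
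$(\neg u \vee v)$, $(\neg v \vee \neg u)$, $(u \vee v)$,
$(u \vee \neg v)$, and let $p$ be $u \to v \to \neg u$. Then $F^p$
consists of two copies each of $(u \vee v)$ and $(u \vee \neg v)$. An
assignment with $P(u)=1$ has cost $1$ in $F$ and cost $0$ in $F^p$.

\subsection{The 2-ASAT problem}
An instance of the \emph{parameterized 2-ASAT problem} is a pair
$(F,k)$, where $F$ is a 2-CNF formula and $k \geq 0$ is an integer. The
task is to find a set of at most $k$ clauses whose deletion makes $F$
satisfiable, or to answer `NO' if there is no such set.

\section{2-ASAT problem: related theorems}

\subsection{Basic Lemmas}

\begin{lemma} \label{reversal}
Let $p$ be a path of $F$ from $a$ to $b$. Then every assignment $P$
satisfies
\[
  \cost(F,P)-\cost(F^p,P)=P(a)-P(b).
\]
\end{lemma}

\noindent{\bf Proof.} Let $p=(l_0 \to \dots \to l_q)$ and $v_i=P(l_i)$.
The clause of the $i$-th step contributes $v_{i-1}(1-v_i)$ to
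$\cost(F,P)$, and its replacement contributes $(1-v_{i-1})v_i$ to
$\cost(F^p,P)$. The difference is $v_{i-1}-v_i$. These $q$ clauses are
distinct and no other clause changes, so the total difference is
$\sum_{i=1}^{q}(v_{i-1}-v_i)=v_0-v_q$. $\blacksquare$

\begin{lemma} \label{split}
Let $w$ be a walk of $F$ from $a$ to $\neg a$ that repeats no literal.
Then $w$ begins with a path from $a$ to some literal $b$, followed by a
path from $b$ to $\neg b$. Both paths can be found in time $O(m)$.
\end{lemma}

\noindent{\bf Proof.} Let $w=(l_0 \to \dots \to l_q)$. Scan $w$ up to
the first index $j$ such that $l_j=\neg l_i$ for some $i<j$. This index
exists because $l_q=\neg l_0$. The list $l_0,\dots,l_{j-1}$ contains
neither a repeated literal nor a complementary pair.

Suppose that the steps $l_{s-1} \to l_s$ and $l_{t-1} \to l_t$, where
$s<t \leq j$, have the same label. Then $l_{t-1}=l_{s-1}$ or
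$l_{t-1}=\neg l_s$. Since $s-1<s \leq t-1 \leq j-1$, both cases are
excluded. Hence $l_0 \to \dots \to l_j$ is a path, and we split it at
$b=l_i$. $\blacksquare$

\subsection{Branching triples}

\begin{definition}
A \emph{branching triple} of $F$ consists of a path $p_1$ from $x$ to
$\neg x$, a path $p_2$ from $\neg x$ to $y$, and a path $p_3$ from $y$
to $\neg y$, for some literals $x$ and $y$.
\end{definition}

Different paths of a triple may share clauses, and $p_2$ may have no
steps.

\begin{lemma} \label{triple}
In time $O(m)$ one can find either a satisfying assignment of $F$ or a
branching triple of $F$.
\end{lemma}

\noindent{\bf Proof.} Compute the strongly connected components of the
implication graph in topological order \cite{Tarjan}. Let $c(u)$ be the
number of the component of $u$, so that $c(u) \leq c(v)$ for every arc
$u \to v$.

Suppose that $c(z) \neq c(\neg z)$ for every literal $z$. As in
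\cite{APT}, set $P(z)=1$ exactly when $c(z)>c(\neg z)$. If $P$ falsified
a clause $(\neg u \vee v)$, we would have
$c(\neg u)<c(u) \leq c(v)<c(\neg v) \leq c(\neg u)$. So $P$ satisfies
$F$.

Otherwise some $z$ and $\neg z$ lie in the same component. Find a
shortest walk from $z$ to $\neg z$ by breadth-first search. It repeats
no literal, so by Lemma \ref{split} it contains a path $p_1$ from some
literal $x$ to $\neg x$. The whole walk lies in the component of $z$,
so there is also a walk from $\neg x$ to $x$. Applying Lemma
\ref{split} to a shortest such walk gives $p_2$ and $p_3$.
$\blacksquare$

\begin{theorem} \label{branching}
Let $p_1,p_2,p_3$ be a branching triple of $F$. Then every assignment
$P$ satisfies
\[
  \cost(F,P)=1+\min_{i \in \{1,2,3\}} \cost(F^{p_i},P).
\]
\end{theorem}

\noindent{\bf Proof.} By Lemma \ref{reversal}, we have
$\cost(F,P) \leq 1+\cost(F^{p_i},P)$ for each $i$, with equality if
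$p_i$ leads from a literal of value $1$ to a literal of value $0$. The
path $p_1$ does so if $P(x)=1$, the path $p_3$ does so if $P(y)=1$, and
the path $p_2$ does so if $P(x)=P(y)=0$. $\blacksquare$

\section{Algorithm for the parameterized 2-ASAT problem and its analysis}

\subsection{The algorithm}
$\textsc{Solve}(F,k)$\\
{\bf Input:} A 2-CNF formula $F$ and an integer $k \geq 0$.\\
{\bf Output:} An assignment $P$ with $\cost(F,P) \leq k$, or `NO' if
there is none.
\begin{enumerate}
\item Apply Lemma \ref{triple} to $F$. {\bf If} it finds a satisfying
assignment, {\bf then} return it. Otherwise let $p_1,p_2,p_3$ be the
branching triple found.
\item {\bf If} $k=0$, {\bf then} return `NO'.
\item {\bf For} $i=1,2,3$: {\bf if} $\textsc{Solve}(F^{p_i},k-1)$
returns an assignment, {\bf then} return that assignment.
\item Return `NO'.
\end{enumerate}

\subsection{Correctness Proof}

\begin{theorem} \label{correct}
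$\textsc{Solve}(F,k)$ returns an assignment $P$ with
$\cost(F,P) \leq k$ if one exists, and `NO' otherwise.
\end{theorem}

\noindent{\bf Proof.} We use induction on $k$. An assignment returned
on Step 1 has cost $0$. If Step 1 finds a triple, then by Theorem
\ref{branching} an assignment $P$ has $\cost(F,P) \leq k$ if and only if
$\cost(F^{p_i},P) \leq k-1$ for some $i$. For $k=0$ the latter is
impossible, which justifies Step 2. For $k>0$ the equivalence and the
induction hypothesis justify Steps 3 and 4. $\blacksquare$

\subsection{Evaluation of the runtime}

\begin{theorem} \label{runtime}
$\textsc{Solve}(F,k)$ runs in time $O(3^k m)$.
\end{theorem}

\noindent{\bf Proof.} There are at most $1+3+\dots+3^k=O(3^k)$ calls.
Each receives a formula with $m$ clauses, and spends $O(m)$ time on
Lemma \ref{triple} and on writing down the three formulas $F^{p_i}$.
$\blacksquare$

\section{Fixed-Parameter Tractability of the 2-ASAT problem}

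\begin{theorem} \label{main}
The parameterized 2-ASAT problem with input $(F,k)$, where $F$ has $m$
clauses, not necessarily different from one another, can be solved in
time $O(3^k m)$. In particular, the $O(15^k k m^3)$ bound of \cite{RO}
holds, and the problem is fixed-parameter tractable.
\end{theorem}

\noindent{\bf Proof.} Deleting at most $k$ clauses can make $F$
satisfiable if and only if some assignment falsifies at most $k$
clauses. Run $\textsc{Solve}(F,k)$. If it returns an assignment, output
the clauses of $F$ that this assignment falsifies. Otherwise output
`NO'. The claim follows from Theorems \ref{correct} and \ref{runtime}.
$\blacksquare$

\medskip
We end with a by-product. The bound $O(3^k m)$ also holds if each of the
$m$ clauses comes with a multiplicity between $1$ and $k+1$. Throughout
the search, each copy of a clause is either in its original form or has
both literals negated, so $2m$ counters describe the current formula.
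On Step 1 we apply Lemma \ref{triple} to the subformula with one copy
for each nonzero counter. This subformula has the same satisfying
assignments as the current formula, and its paths are paths of the
current formula. Each call therefore still takes $O(m)$ time.

Now let $G=(V,E)$ be a graph, and apply the standard encoding of graph
bipartization. For each vertex $v$ take the clause $(a_v \vee b_v)$
once. For each edge $uv$ take $(\neg a_u \vee \neg a_v)$ and
$(\neg b_u \vee \neg b_v)$, each with multiplicity $k+1$. An assignment
$P$ has cost at most $k$ exactly when $\{v : P(a_v)=1\}$ and
$\{v : P(b_v)=1\}$ are independent sets that together miss at most $k$
vertices. Hence in time $O(3^k(|V|+|E|))$ we can find at most $k$
vertices whose deletion makes $G$ bipartite, or report that there are
none. This removes the factor $k^{O(1)}$ from the bound of Kolay et
al.\ \cite{KMRS}.

\end{document}
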